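\documentclass[11pt, reqno]{amsart}
\usepackage[margin=29mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ac}{\mathrm{ac}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator*{\LIM}{LIM}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title[Wave operators on an almost Mathieu background]{Wave operators on an almost Mathieu background are $\ell^p$-bounded only for $p=2$}
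\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the wave operators for $H=H_0+V$ on $\ell^2(\Z)$, where $H_0$ is the almost Mathieu operator with coupling $0<|\lambda|<1$ and $V\neq0$ is summable. For $\lambda=0$ and rapidly decaying $V$, they are known to be bounded on $\ell^p$ for $1<p<\infty$. For $\lambda\neq0$, we prove that they are unbounded for every $p\neq2$, at every phase and after any nontrivial energy cut-off. This holds for all such $V$ if the frequency is Diophantine, and for all irrational frequencies if $V$ vanishes on a half-line or has nonzero sum. For finitely supported $V$, no other injective intertwining operator is $\ell^p$-bounded either. The reason is that an $\ell^p$-bounded matrix which commutes with $H_0$ at infinity cannot carry a current.
\end{abstract}

\maketitle

\section{Introduction and Main results}

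\subsection{Introduction}
This paper concerns scattering by a localized defect in a one-dimensional quasi-periodic medium. The medium is described by the almost Mathieu operator
\begin{align}\label{eq:AMO}
(H_0u)(n)=u(n+1)+u(n-1)+v(n)u(n),\quad v(n)=2\lambda\cos2\pi(\theta+n\alpha),
\end{align}
on $\ell^2(\Z)$. Unless otherwise stated, the real parameters satisfy
\begin{align}\label{eq:par}
0<|\lambda|<1,\quad \alpha\in\R\setminus\mathbb{Q},\quad \theta\in\R.
\end{align}
The spectrum $\Sigma$ of $H_0$ is a Cantor set \cite{AJ} of measure $4-4|\lambda|$ \cite{JK}. We write $P_{\ac}$ for the projection onto the absolutely continuous subspace of $H_0$. In fact $P_{\ac}=I$ by \cite{A}, although we do not need this. The defect is a real potential $V\in\ell^1(\Z)$, and we set $H=H_0+V$. By the Kato--Rosenblum theorem, the wave operators
\begin{align*}
W_{\pm}:=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}P_{\ac}
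\end{align*}
exist and are complete. Hence the absolutely continuous part of $f(H)$ equals $W_{\pm}f(H_0)W_{\pm}^*$. If $W_{\pm}$ and their adjoints are bounded on the $\ell^p$ spaces, then dispersive, Strichartz and multiplier estimates pass from $H_0$ to $H$.

For perturbations of the free Laplacian, this method goes back to Yajima \cite{Ya}. On the line, the $L^p$-boundedness for $1<p<\infty$ was established in \cite{W, AY, DF}; see \cite{HY} for recent results at the endpoints. The work closest to ours is that of Cuccagna \cite{C}, who treated \eqref{eq:AMO} with $\lambda=0$. He showed in particular that $W_{\pm}$ are bounded on $\ell^p(\Z)$ for $1<p<\infty$ whenever $\sum_n n^2|V(n)|<\infty$. For backgrounds with finitely many spectral gaps, scattering theory is developed in \cite{EMT}, and wave operators are applied to a nonlinear stability problem in \cite{CV}.

Much of the free theory is now known to survive in a weak quasi-periodic medium. For small analytic potentials with Diophantine frequencies, Bambusi--Zhao \cite{BZ} proved a dispersive estimate with almost the free rate $|t|^{-1/3}$; see \cite{WZ, Ch} for Klein--Gordon equations. In the same regime, Damanik--Li--You--Zhou \cite{DLYZ} showed that a defect with finite first moment leaves the essential spectrum purely absolutely continuous and creates only finitely many eigenvalues in each gap. It is therefore natural to ask whether Cuccagna's theorem also survives, at least for small $\lambda$, finitely supported $V$ and $p$ close to $2$. We know of no earlier result on this question, positive or negative, for a background with Cantor spectrum.

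We show that the answer is negative in the whole range \eqref{eq:par}. An arbitrarily weak defect at a single site is already a counterexample, and the failure cannot be repaired by localizing the energy or by modifying the wave operators.

\subsection{Main results}
We identify operators with their matrices. For $p\in[1,\infty]$, a matrix $X$ is said to be bounded on $\ell^p$ if $|\langle g,Xf\rangle|\le C\|g\|_{\ell^{p'}}\|f\|_{\ell^p}$ for all finitely supported $f$ and $g$. These matrices form an algebra $\B_p$. We denote the perturbation determinant by
\begin{align*}
d_V(z):=\det\left(I+V(H_0-z)^{-1}\right),\quad z\in\C\setminus\Sigma.
\end{align*}

\begin{thm}[Wave operators]\label{thm:wave}
Assume \eqref{eq:par} and let $V\in\ell^1(\Z;\R)$. Let $\varphi$ be a bounded Borel function which does not vanish almost everywhere on $\Sigma$.

\noindent$(i)$ If $W_+\varphi(H_0)$ or $W_-\varphi(H_0)$ is bounded on $\ell^p$ for some $p\in[1,\infty]\setminus\{2\}$, then $d_V\equiv1$.

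\noindent$(ii)$ Suppose that $V\neq0$ and that one of the following conditions holds:
\begin{itemize}
\item[(a)] $\alpha$ is Diophantine, that is, $\operatorname{dist}(k\alpha,\Z)\ge ck^{-\tau}$ for some $c,\tau>0$ and all $k\ge1$;
\item[(b)] $V$ vanishes on a half-line;
\item[(c)] $\sum_nV(n)\neq0$.
\end{itemize}
Then $p=2$ is the only exponent in $[1,\infty]$ for which $W_{\pm}\varphi(H_0)$ is bounded on $\ell^p$.
\end{thm}

\begin{remark}
\noindent$(1)$ Conditions (b) and (c) involve no arithmetic assumption. They cover all finitely supported potentials, all potentials of one sign, and an open dense subset of $\ell^1(\Z;\R)$.

\noindent$(2)$ The same conclusions hold for the adjoints, since $X\in\B_p$ if and only if $X^*\in\B_{p'}$.
\end{remark}

To transfer estimates, one could replace $W_{\pm}$ by any other operator which intertwines $H_0$ and $H$ and has a left inverse. The next theorem excludes this.

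\begin{thm}[General intertwining operators]\label{thm:int}
Assume \eqref{eq:par}, let $V\neq0$ be real and finitely supported, and let $p\in[1,\infty]\setminus\{2\}$.

\noindent$(i)$ Let $X\in\B_p$ satisfy $HX=XH_0$. If $p<2$, assume also that $X\in\B_2$. Then $X$ vanishes on an infinite-dimensional subspace of $\Ran P_{\ac}$.

\noindent$(ii)$ There are no $X,X'\in\B_p$ such that $HX=XH_0$, $X'H=H_0X'$ and $X'X=I$.
\end{thm}

Both theorems come from a property of the background alone. Its simplest form is the following.

\begin{thm}[The commutant on $\ell^p$]\label{thm:comm}
Assume \eqref{eq:par} and let $p\in[1,\infty]\setminus\{2\}$. Every $X\in\B_p$ which commutes with $H_0$ is equal to its transpose. Consequently, the commutant of $H_0$ in $\B_p$ is commutative, and $H_0$ is not similar in $\B_p$ to a Fourier multiplier with even symbol.
\end{thm}

All three assertions fail for $p=2$ on $\Ran P_{\ac}$, because the absolutely continuous spectrum has multiplicity two.

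\subsection{Examples}

\begin{example}
Let $V$ be supported at the origin, with $V(0)\neq0$. By Theorem \ref{thm:wave}, $W_{\pm}$ are unbounded on $\ell^p$ for $p\neq2$, however small $\lambda$ and $V(0)$ are. If $\theta=0$, then the projection $X$ onto odd sequences is bounded on every $\ell^p$ and satisfies $HX=XH_0$. Thus the conclusion of Theorem \ref{thm:int} $(i)$ cannot be improved to $X=0$.
\end{example}

\begin{example}
With the Weyl solutions $\psi_E$ of Subsection \ref{sub:weyl}, the matrix
\begin{align*}
\Pi(n,m)=\frac1{2\pi}\int_{\Sigma}\psi_E(n)\overline{\psi_E(m)}\,dE
\end{align*}
is the orthogonal projection onto the waves moving to the right. For $\lambda=0$ it cuts out one half of the frequency circle, and it is bounded on $\ell^p$ for $1<p<\infty$ by the theorem of M.~Riesz. Under \eqref{eq:par}, it commutes with $H_0$, and $\Pi(1,0)-\Pi(0,1)=|\Sigma|/(2\pi i)$ by \eqref{eq:green}. By Theorem \ref{thm:comm}, it is unbounded for every $p\neq2$.
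\end{example}

\subsection{Further observations}
\underline{\textbf{Non-Diophantine frequencies}}
If $d_V\equiv1$, then $H$ has spectrum $\Sigma$ and is reflectionless on it; see Lemma \ref{lem:triv}. For non-Diophantine $\alpha$, we do not know whether this can happen for some $V\in\ell^1\setminus\{0\}$. Such potentials, if they exist, are the only summable ones not decided by Theorem \ref{thm:wave}.

\noindent\underline{\textbf{Other backgrounds}}
The cosine is essential in Lemma \ref{lem:parity}, where we use that the dual operator is again of second order. We do not know whether Cantor spectrum alone prevents $\ell^p$-boundedness.

\noindent\underline{\textbf{Dispersive estimates}}
Our results do not rule out dispersive estimates for $H$. They show that such estimates cannot be deduced from those for $H_0$ by means of $\ell^p$-bounded intertwining operators.

\subsection{Idea of the proof}
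We define the \textbf{current} of a matrix $X$ by
\begin{align*}
j_X(n):=X(n+1,n)-X(n,n+1).
\end{align*}
A direct calculation gives the conservation law
\begin{align}\label{eq:cons}
j_X(n)-j_X(n-1)=[H_0,X](n,n).
\end{align}
For $X=W_-\varphi(H_0)$ we have $[H_0,X]=-VX$. The stationary representation of $W_-$ then yields
\begin{align*}
j_X(+\infty)-j_X(-\infty)=\frac1{\pi i}\int_{\Sigma}\varphi(E)(t(E)-1)\,dE,
\end{align*}
where $t(E)=d_V(E+i0)^{-1}$ is the transmission coefficient. Thus a defect which scatters produces a current at infinity. The main step, Theorem \ref{thm:current}, is that a matrix in $\B_p$ with $p\neq2$ has no such current. It has three ingredients.

\noindent$(1)$ Averaging $X$ along its diagonals gives a Fourier multiplier $m$ of $\ell^p$, and the current vanishes if $m$ is even. Since $p\neq2$, the function $m$ is essentially continuous at almost every point. This follows by the method of Lebedev--Olevskii \cite{LO1, LO2}.

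\noindent$(2)$ Averaging with oscillating weights gives matrices $F(\xi)$ with diagonal entries $m(\xi+l\alpha)$, $l\in\Z$. They commute with the Aubry dual \cite{AA, GJLS} of $H_0$ at the phase $\xi$.

\noindent$(3)$ At $\xi=0$, the dual operator has a reflection symmetry, and its even and odd parts cannot be intertwined. This is a variant of the simplicity argument by which Puig \cite{P} opened spectral gaps. It forces $m$ to take the same values near $l\alpha$ and near $-l\alpha$. These points are dense, so $m$ is even by $(1)$.

No reducibility or localization theorem is used here, which is why Theorem \ref{thm:current} holds for all irrational frequencies and all phases. For Theorem \ref{thm:int}, we apply it three times: to the right half of $X$, to the left half, and to their product.

\subsection{Notations}
We put $\T=\R/\Z$ and $\ee(x)=e^{2\pi ix}$. The conjugate exponent of $p$ is $p'$, the norm of $\B_p$ is $\|\cdot\|_p$, and $X^T$ is the transpose of $X$. The standard basis of $\ell^2(\Z)$ is $\{\delta_n\}$. Besides the inner product $\langle g,f\rangle=\sum_n\overline{g(n)}f(n)$, we use the bilinear pairing $(g,f)=\sum_ng(n)f(n)$ and the Wronskian $w(u_1,u_2)=u_1(1)u_2(0)-u_1(0)u_2(1)$. The operator $\chi$ is multiplication by the indicator function of $\{n\ge1\}$. The resolvents are $G_0(z)=(H_0-z)^{-1}$ and $G(z)=(H-z)^{-1}$.

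\section{Wave operators and the transmission coefficient}

In this section we collect what is needed from scattering theory. The exponent $p$ plays no role here.

\subsection{Weyl solutions and the spectral representation}\label{sub:weyl}
A discrete Schr\"odinger operator is \textbf{reflectionless} on $\Sigma$ if all diagonal entries of its resolvent have purely imaginary boundary values almost everywhere on $\Sigma$. Equivalently, its Weyl solutions at $+\infty$ and $-\infty$, normalized to be $1$ at the origin, have complex conjugate boundary values almost everywhere on $\Sigma$ \cite[Lemma 8.1]{T}.

The operator $H_0$ has this property. Indeed, its Lyapunov exponent vanishes on $\Sigma$ \cite{BJ}. By Kotani theory \cite{S}, $\Sigma$ is then an essential support of the absolutely continuous spectrum of the half-line operator for almost every phase. Since $H_0$ is a right limit of each of these operators, it is reflectionless on $\Sigma$ by \cite[Theorem 1.4]{R}.

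The Green function is the product of the two Weyl solutions divided by their Wronskian, and $G_0(0,0;E+i0)$ is finite and nonzero almost everywhere. Hence, for almost every $E\in\Sigma$, there is a solution $\psi=\psi_E$ of $H_0\psi=E\psi$, measurable in $E$, such that
\begin{align}\label{eq:green}
G_0(n,m;E+i0)=i\psi(n)\overline{\psi(m)}\quad(n\ge m),\qquad w(\psi,\overline{\psi})=-i.
\end{align}
The density of the absolutely continuous spectral measure is therefore
\begin{align}\label{eq:dens}
\frac1\pi\im G_0(n,m;E+i0)=\frac1{2\pi}\left(\psi(n)\overline{\psi(m)}+\overline{\psi(n)}\psi(m)\right).
\end{align}
For finitely supported $f$, set $f^+(E)=(f,\psi_E)$ and $f^-(E)=(f,\overline{\psi_E})$. By \eqref{eq:dens}, the map $f\mapsto(f^+,f^-)$ extends to a partial isometry from $\ell^2$ to $L^2(\Sigma,dE/2\pi;\C^2)$ with initial space $\Ran P_{\ac}$, and
\begin{align}\label{eq:spec}
(H_0f)^{\pm}=Ef^{\pm},\qquad (f,P_{\ac}h)=\frac1{2\pi}\int_{\Sigma}(f^+h^-+f^-h^+)\,dE.
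\end{align}
This map is onto, because the images of $\delta_0$ and $\delta_1$ are linearly independent at almost every $E$.

\subsection{The stationary representation}
Choose a positive sequence $\rho\in\ell^2$ such that $U:=V/\rho^2$ tends to $0$ at infinity, and put $B(z)=\rho G_0(z)\rho$. We use the following facts from trace class scattering theory \cite[\S2.7 and Chapter 6]{Y}. For almost every $E$, the limit $B=B(E+i0)$ exists in the Hilbert--Schmidt norm, $\Gamma=\pi^{-1}\im B$ is of trace class, and $I+BU$ is invertible. Moreover, for bounded Borel $\varphi$,
\begin{align}\label{eq:stat}
\rho G(E+i0)\rho=(I+BU)^{-1}B,\qquad \rho W_-\varphi(H_0)\rho=\int_{\Sigma}\varphi(E)(I+BU)^{-1}\Gamma\,dE,
\end{align}
where the integrand is integrable in the trace norm. We also use Krein's theorem \cite[Chapter 8]{Y}: there is a real function $\zeta$ such that
\begin{align}\label{eq:krein}
d_V(z)=\exp\int_{\R}\frac{\zeta(x)}{x-z}\,dx\quad(\im z>0),\qquad\|\zeta\|_{L^1}\le\|V\|_{\ell^1}.
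\end{align}
In particular, $d_V$ has finite nonzero nontangential limits almost everywhere. We define the \textbf{transmission coefficient} by $t(E):=d_V(E+i0)^{-1}$.

\subsection{Jost solutions and the perturbation determinant}
The next proposition is a version of the Jost--Pais formula \cite{JP}. We prove it by approximation, since the solutions $\psi_E$ need not be bounded.

\begin{proposition}\label{prop:t}
Let $V\in\ell^1(\Z;\R)$.

\noindent$(i)$ We have $|t|\le1$ almost everywhere on $\Sigma$, and for every bounded Borel function $\varphi$,
\begin{align*}
\tr\left(VW_-\varphi(H_0)\right)=\frac1{\pi i}\int_{\Sigma}\varphi(E)(1-t(E))\,dE.
\end{align*}

\noindent$(ii)$ For all $n$ and almost every $E\in\Sigma$,
\begin{align*}
|\re G(n,n;E+i0)|\le\sqrt{1-|t(E)|^2}\,|G(n,n;E+i0)|.
\end{align*}

\noindent$(iii)$ Suppose that $V$ is finitely supported. For a solution $u$ of $H_0u=Eu$, take the solution of $H\tilde u=E\tilde u$ which equals $u$ near $+\infty$, and let $D(E)u$ be the solution of the unperturbed equation which equals $\tilde u$ near $-\infty$. Then $\tr D(E)$ is a polynomial in $E$. For almost every $E\in\Sigma$, the matrix of $D(E)$ in the basis $\psi,\overline{\psi}$ is
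\begin{align}\label{eq:D}
\begin{pmatrix}a&\overline b\\ b&\overline a\end{pmatrix},\quad\text{where }a=d_V(E+i0)\text{ and }|a|^2-|b|^2=1.
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:stat}, the formula in $(i)$ follows once we show
\begin{align}\label{eq:trace}
1-t(E)=\pi i\tr\left(U(I+BU)^{-1}\Gamma\right)\quad\text{for almost every }E\in\Sigma.
\end{align}

\underline{\textbf{Finitely supported potentials}}
In terms of Cauchy data, $D(E)$ is a finite product of one-step transfer matrices and their inverses. Hence it is real, has determinant one, and has polynomial entries. This proves $(iii)$ except for the value of $a$.

Write $G_0=G_0(E+i0)$ as $G_0(n,m)=i\psi(n)\overline{\psi(m)}+L(n,m)$. By \eqref{eq:green}, we have $L(n,m)=0$ for $n\ge m$ and
\begin{align*}
L(n,m)=i\overline{\psi(n)}\psi(m)-i\psi(n)\overline{\psi(m)}\quad(n<m).
\end{align*}
The matrix $LV$ is nilpotent and $(H_0-E)L=I$. Thus $f:=(I+LV)^{-1}\psi$ solves $Hf=Ef$ and equals $\psi$ near $+\infty$. Evaluating $f=\psi-LVf$ near $-\infty$, we get $a=1+i(\overline\psi,Vf)$. Since $I+G_0V$ is a rank one perturbation of $I+LV$, we obtain
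\begin{align*}
d_V(E+i0)=1+i(\overline\psi,Vf)=a,\qquad(I+G_0V)f=a\psi.
\end{align*}
In particular, $t=1/a$ and $|t|\le1$. The matrix $V(I+G_0V)^{-1}$ is symmetric. By \eqref{eq:dens}, the right side of \eqref{eq:trace} is therefore
\begin{align*}
i\left(\overline\psi,V(I+G_0V)^{-1}\psi\right)=\frac{i(\overline\psi,Vf)}{a}=1-t.
\end{align*}

Next, let $f_-$ be the solution of $Hf_-=Ef_-$ which equals $\overline\psi$ near $-\infty$. Then $f=a\overline{f_-}+bf_-$ and $w(f,f_-)=-ia$, so that
\begin{align*}
G(n,n;E+i0)=\frac{i}{a}f(n)f_-(n)=i\left(|f_-(n)|^2+\frac baf_-(n)^2\right).
\end{align*}
Every $z$ with $|z-1|\le r<1$ satisfies $|\im z|\le r|z|$. Taking $r=|b/a|=\sqrt{1-|t|^2}$ gives $(ii)$.

\underline{\textbf{Summable potentials}}
Let $V_N$ be the restriction of $V$ to $[-N,N]$, and keep the same $\rho$. Then $V_N/\rho^2\to U$ in the operator norm. Hence the right side of \eqref{eq:trace} and, by \eqref{eq:stat}, the Green functions for $V_N$ converge almost everywhere to those for $V$. The quotient $d_V/d_{V_N}$ is the perturbation determinant of the pair $H$, $H_0+V_N$. It has a representation \eqref{eq:krein} with $\|\zeta\|_{L^1}\le\|V-V_N\|_{\ell^1}$. By the weak type $(1,1)$ bound for the Hilbert transform, its boundary values tend to $1$ in measure. Passing to a subsequence, we obtain $|t|\le1$, \eqref{eq:trace} and $(ii)$ for $V$.
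\end{proof}

\begin{lemma}\label{lem:triv}
Suppose that $V\in\ell^1(\Z;\R)$ and $d_V\equiv1$. Then $H$ has spectrum $\Sigma$ and is reflectionless on $\Sigma$. If one of the conditions {\rm(a), (b), (c)} in Theorem \ref{thm:wave} holds, then $V=0$.
\end{lemma}

\begin{proof}
The essential spectrum of $H$ is $\Sigma$, and its eigenvalues outside $\Sigma$ are zeros of $d_V$. Hence the spectrum is $\Sigma$. Proposition \ref{prop:t} $(ii)$ with $t=1$ shows that $H$ is reflectionless.

Under (a), the set $\Sigma$ is homogeneous \cite{LYZZ}, that is, $|\Sigma\cap(E-r,E+r)|\ge cr$ for $E\in\Sigma$ and $0<r\le1$. By the theorem of Sodin--Yuditskii \cite{SY}, a Jacobi matrix which is reflectionless on its homogeneous spectrum has almost periodic coefficients. Thus $V=(v+V)-v$ is almost periodic and tends to zero, so $V=0$.

Under (b), suppose for instance that $V(n)=0$ for $n\ge n_0$. The Weyl solutions of $H$ and $H_0$ at $+\infty$ are proportional on this half-line. Both operators are reflectionless, so the same is true of their Weyl solutions at $-\infty$ for almost every $E\in\Sigma$. The two Weyl functions of $(-\infty,n_0]$ therefore agree on a boundary set of positive measure, and hence identically. The Weyl function determines the potential \cite[Chapter 2]{T}, so $V=0$.

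Finally, $d_V(z)=1-z^{-1}\sum_nV(n)+O(z^{-2})$ as $z\to\infty$. Thus (c) cannot hold.
\end{proof}

\section{The current of an $\ell^p$-bounded matrix}

This section is devoted to the following theorem. It does not depend on Section 2.

\begin{thm}\label{thm:current}
Assume \eqref{eq:par}. Let $p\in[1,\infty]\setminus\{2\}$, and let $X\in\B_p$ satisfy
\begin{align}\label{eq:asym}
\lim_{n\to+\infty}[H_0,X](n+k,n)=0\quad\text{for every }k\in\Z.
\end{align}
If $j_X(n)$ converges as $n\to+\infty$, then its limit is $0$. The same holds with $-\infty$ in place of $+\infty$.
\end{thm}

The proof requires one lemma on Fourier multipliers and one on the dual operator.

\subsection{Continuity of Fourier multipliers}
Let $Y\in\B_p$ be a convolution matrix. Its transpose is obtained by conjugating with the reflection $n\mapsto-n$, so $\|Y\|_{p'}=\|Y\|_p$. By interpolation, $Y$ is bounded on $\ell^2$, and
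\begin{align}\label{eq:symbol}
Y(x,y)=\int_{\T}m(\xi)\ee((x-y)\xi)\,d\xi,\qquad\|m\|_{L^\infty}\le\|Y\|_p.
\end{align}
We call $m$ the symbol of $Y$. For indicator functions, the next lemma is the theorem of Lebedev--Olevskii \cite{LO1}; see also \cite{LO2}. We claim no novelty for the general case, which we prove by their method of arithmetic progressions.

\begin{lemma}\label{lem:LO}
Let $p\neq2$, and let $m$ be the symbol of a convolution matrix $Y\in\B_p$. Then, for almost every $\xi\in\T$,
\begin{align}\label{eq:cont}
\lim_{r\to0}\ \operatorname*{ess\,sup}_{|\xi'-\xi|<r}|m(\xi')-m(\xi)|=0.
\end{align}
\end{lemma}

\begin{proof}
By duality and interpolation, we may take $1<p<2$. Since $\overline m$ is the symbol of $Y^*\in\B_p$, we may take $m$ real. Put $m^*(\xi)=\lim_{r\to0}\operatorname{ess\,sup}_{|\xi'-\xi|<r}m(\xi')$. It is enough to show that $m^*\le m$ almost everywhere, because the same argument applies to $-m$.

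Suppose that this fails. After subtracting a constant from $m$, there is $\eta>0$ such that $A_-:=\{m<-\eta,\ m^*>\eta\}$ has positive measure. Every neighborhood of a point of $A_-$ meets $A_+:=\{m>\eta\}$ in a set of positive measure.

We claim that, for every $N$ and every choice of signs $\sigma_1,\dots,\sigma_N$, the set
\begin{align*}
\Omega_\sigma:=\{(\xi,d)\in\T^2\mid\xi+kd\in A_{\sigma_k}\text{ for }1\le k\le N\}
\end{align*}
has positive measure. If all signs are $-$, this is seen by taking $\xi$ near a density point of $A_-$ and $d$ near $0$. Assume that $|\Omega_\sigma|>0$ and $\sigma_l=-$. We show that this sign can be changed to $+$. Choose $(\xi_0,d_0)\in\Omega_\sigma$ such that each $\xi_k=\xi_0+kd_0$ is a density point of $A_{\sigma_k}$. Use the coordinates $(y,d)$ with $y=\xi+ld$, so that $\xi+kd=y+(k-l)d$. If $|y-\xi_l|<r$ and $k\neq l$, then
\begin{align*}
\left|\{d\mid|d-d_0|<r,\ y+(k-l)d\notin A_{\sigma_k}\}\right|\le\left|(\xi_k-Nr,\xi_k+Nr)\setminus A_{\sigma_k}\right|=o(r).
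\end{align*}
Thus, for small $r$ and every such $y$, the conditions with $k\neq l$ hold on a set of $d$ of measure at least $r$. The set of $y\in A_+$ with $|y-\xi_l|<r$ has positive measure. The claim now follows from Fubini's theorem and induction.

By Khintchine's inequality, we can choose the signs so that $\|\sum_k\sigma_k\ee(k\,\cdot)\|_{L^{p'}(\T)}\le C_pN^{1/2}$. Take $(\xi,d)\in\Omega_\sigma$ such that $d$ is irrational and all $\xi+kd$ are Lebesgue points of $m$. Following de Leeuw's restriction argument \cite{dL}, set
\begin{align*}
f_k(n)=1_{[1,J]}(n)\,\ee((\xi+kd)n),\qquad f=\sum_{k=1}^Nf_k,\qquad g=\sum_{k=1}^N\sigma_kf_k,
\end{align*}
and let $J\to\infty$. The quantity $J^{-1}\|Yf_k-m(\xi+kd)f_k\|_{\ell^2}^2$ is a Fej\'er mean of $|m-m(\xi+kd)|^2$ at the point $\xi+kd$, so it tends to $0$. Hence
\begin{align*}
J^{-1}\langle g,Yf\rangle\to\sum_{k=1}^N\sigma_km(\xi+kd)\ge\eta N.
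\end{align*}
On the other hand, $(nd)_{n\ge1}$ is equidistributed in $\T$. Therefore
\begin{align*}
\lim_{J\to\infty}J^{-1}\|g\|_{\ell^{p'}}\|f\|_{\ell^p}=\Big\|\sum_{k=1}^N\sigma_k\ee(k\,\cdot)\Big\|_{L^{p'}(\T)}\Big\|\sum_{k=1}^N\ee(k\,\cdot)\Big\|_{L^p(\T)}\le C_p'N^{\frac32-\frac1p}.
\end{align*}
We obtain $\eta N\le C_p'\|Y\|_pN^{3/2-1/p}$ for all $N$, which is impossible because $p<2$.
\end{proof}

\subsection{The dual operator at the symmetric phase}
For $\xi\in\T$, the \textbf{dual operator} is
\begin{align*}
(K_\xi u)(l):=\lambda\left(u(l+1)+u(l-1)\right)+2\cos2\pi(\xi+l\alpha)\,u(l).
\end{align*}
The operator $K_0$ preserves the subspaces of even and odd sequences. The proof below combines the lower bound of Herman \cite{H} with an integration of transfer matrices in the manner of Last--Simon \cite{LS}.

\begin{lemma}\label{lem:parity}
Let $F=(F_{l,l'})$ be a matrix whose columns are uniformly bounded in $\ell^2$, and suppose that $K_0F=FK_0$. Then $F_{l,l'}=F_{-l,-l'}$ for all $l,l'\in\Z$.
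\end{lemma}

\begin{proof}
Let $c_l(E)$ and $s_l(E)$ be the even and odd solutions of $K_0u=Eu$, normalized by $c_0=1$ and $s_1=1$. They are polynomials in $E$. With $\omega=\delta_1-\delta_{-1}$, the three-term recurrence gives
\begin{align}\label{eq:cyclic}
2c_l(K_0)\delta_0=\delta_l+\delta_{-l},\qquad s_l(K_0)\omega=\delta_l-\delta_{-l}.
\end{align}
In particular, $\delta_0$ and $\omega$ are cyclic for the even and odd subspaces respectively. On finitely supported sequences, $F$ commutes with polynomials in $K_0$. By \eqref{eq:cyclic}, it therefore suffices to prove that $F\delta_0$ is even and $F\omega$ is odd.

Suppose that the odd part $y$ of $F\delta_0$ is nonzero. Write $\mu_u$ for the spectral measure of a vector $u$ with respect to $K_0$. By cyclicity, $\mu_y\ll\mu_\omega$, so the measure $\nu=\min(\mu_y,\mu_\omega)$ is nonzero. The norms $\|c_l(K_0)y\|\le\|Fc_l(K_0)\delta_0\|$ and $\|s_l(K_0)\omega\|$ are bounded in $l$ by \eqref{eq:cyclic}. Thus
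\begin{align}\label{eq:nu}
\nu\neq0,\qquad\sup_{l\in\Z}\int\left(c_l(E)^2+s_l(E)^2\right)d\nu(E)<\infty.
\end{align}
If the even part $y'$ of $F\omega$ is nonzero, we get \eqref{eq:nu} in the same way with $\nu=\min(\mu_{y'},\mu_{\delta_0})$.

It remains to show that \eqref{eq:nu} is impossible. Set
\begin{align*}
T(\xi)=\begin{pmatrix}\lambda^{-1}(E-2\cos2\pi\xi)&-1\\1&0\end{pmatrix},\qquad\Phi_l=\begin{pmatrix}c_l&s_l\\c_{l-1}&s_{l-1}\end{pmatrix},
\end{align*}
and $T_N(\xi)=T(\xi+(N-1)\alpha)\cdots T(\xi)$. We have $T_N(l\alpha)=\Phi_{l+N}\Phi_l^{-1}$, and $\|\Phi_l^{-1}\|=\|\Phi_l\|$ because $\det\Phi_l=-1$. By \eqref{eq:nu} and the Cauchy--Schwarz inequality,
\begin{align*}
\int\|T_N(\xi)\|\,d\nu(E)\le C
\end{align*}
for all $N\ge1$ and $\xi\in\alpha\Z$. Since $\nu$ has compact support, this extends by continuity to all $\xi\in\T$. The upper left entry of $T_N(\xi)$ is a trigonometric polynomial in $\xi$, in which the coefficient of $\ee(N\xi)$ has modulus $|\lambda|^{-N}$. Hence $\int_{\T}\|T_N(\xi)\|\,d\xi\ge|\lambda|^{-N}$ for every $E$. It follows that $|\lambda|^{-N}\nu(\R)\le C$ for all $N$, which contradicts $|\lambda|<1$.
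\end{proof}

\subsection{Vanishing of the current}

\begin{proof}[Proof of Theorem \ref{thm:current}]
The reflection $n\mapsto-n$ exchanges the two ends of $\Z$ and replaces $\theta$ by $-\theta$. Thus it is enough to treat $+\infty$. Transposition preserves \eqref{eq:asym} and changes the sign of the current, so we may also assume that $p>2$.

Fix a Banach limit $\LIM$, that is, a positive shift-invariant functional on bounded sequences indexed by $n\ge1$ which extends the usual limit. Write $\theta_x=\theta+x\alpha$. For continuous $\phi$ on $\T$, we have
\begin{align}\label{eq:mean}
\LIM_n\phi(\theta_{x+n})=\int_{\T}\phi,
\end{align}
since shift invariance gives this for each character. For $Y\in\B_p$, define
\begin{align*}
\Av[Y](x,y):=\LIM_nY(x+n,y+n).
\end{align*}
This is a convolution matrix with $\|\Av[Y]\|_p\le\|Y\|_p$. The map $\Av$ commutes with left and right multiplication by shifts. Let $M$ be multiplication by $\ee(\theta_x)$, and let $F_{l,l'}(\xi)$ be the symbol of $\Av[M^{-l}XM^{l'}]$. Put $m=F_{0,0}$ and $F(\xi)=(F_{l,l'}(\xi))$. We claim that, for almost every $\xi$ and all $l,l'$,
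\begin{align}\label{eq:F}
F_{l,l}(\xi)=m(\xi+l\alpha),\qquad K_\xi F(\xi)=F(\xi)K_\xi,\qquad\sum_{k\in\Z}|F_{k,l'}(\xi)|^2\le\|X\|_p^2.
\end{align}

The first identity follows from $(M^{-l}XM^l)(x,y)=\ee(-l\alpha(x-y))X(x,y)$. For the second, let $\Delta_l$ be the convolution matrix with symbol $2\cos2\pi(\xi+l\alpha)$. Since $H_0=\Delta_0+\lambda(M+M^{-1})$, we have
\begin{align*}
H_0M^{l'}=M^{l'}\Delta_{l'}+\lambda(M^{l'+1}+M^{l'-1}),\qquad M^{-l}H_0=\Delta_lM^{-l}+\lambda(M^{-l-1}+M^{-l+1}).
\end{align*}
Hence the $(l,l')$ entry of $K_\xi F(\xi)-F(\xi)K_\xi$ is the symbol of $\Av[M^{-l}[H_0,X]M^{l'}]$, which vanishes by \eqref{eq:asym}.

For the inequality in \eqref{eq:F}, take a trigonometric polynomial $q=\sum_kq_k\ee(k\,\cdot)$. The function $\sum_k\overline{q_k}F_{k,l'}$ is the symbol of $Y_q:=\Av[\sum_k\overline{q_k}M^{-k}XM^{l'}]$. For finitely supported $f$ and $g$, Jensen's inequality and \eqref{eq:mean} give
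\begin{align*}
|\langle g,Y_qf\rangle|&\le\|X\|_p\|f\|_{\ell^p}\LIM_n\Big(\sum_x|q(\theta_{x+n})g(x)|^{p'}\Big)^{1/p'}\\
&\le\|X\|_p\|f\|_{\ell^p}\|g\|_{\ell^{p'}}\|q\|_{L^{p'}(\T)}.
\end{align*}
Since $p'<2$, it follows from \eqref{eq:symbol} that $|\sum_k\overline{q_k}F_{k,l'}(\xi)|\le\|X\|_p\|q\|_{L^2(\T)}$ almost everywhere. Letting $q$ run over the polynomials with coefficients in $\mathbb{Q}+i\mathbb{Q}$ proves the claim.

Now choose $\kappa_1,\kappa_2,\ldots\to0$ such that \eqref{eq:F} holds at each $\kappa_N$ and all $\kappa_N+l\alpha$, $l\in\Z$, are Lebesgue points of $m$. Along a subsequence, $F(\kappa_N)$ converges entrywise. The limit commutes with $K_0$, and its columns are uniformly bounded in $\ell^2$ by Fatou's lemma. Lemma \ref{lem:parity} shows that, along this subsequence,
\begin{align}\label{eq:sym}
m(l\alpha+\kappa_N)-m(-l\alpha+\kappa_N)\to0\quad\text{for every }l\in\Z.
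\end{align}

By Lemma \ref{lem:LO}, for almost every $\xi$ the relation \eqref{eq:cont} holds at both $\xi$ and $-\xi$. Fix such a point and $\varepsilon>0$. There is $r>0$ such that $|m-m(\pm\xi)|\le\varepsilon$ almost everywhere on the open $r$-neighborhood of $\pm\xi$, and hence at every Lebesgue point there. Since $\alpha$ is irrational, some $l\alpha$ lies in the open $r$-neighborhood of $\xi$. Then \eqref{eq:sym} gives $|m(\xi)-m(-\xi)|\le2\varepsilon$. Thus $m$ is even, and
\begin{align*}
\LIM_nj_X(n)=\Av[X](1,0)-\Av[X](0,1)=\int_{\T}m(\xi)\left(\ee(\xi)-\ee(-\xi)\right)d\xi=0.
\end{align*}
This proves the theorem.
\end{proof}

\section{Unboundedness for $p\neq2$}

In this section, $p\in[1,\infty]\setminus\{2\}$ is fixed.

\subsection{The wave operators}

\begin{proof}[Proof of Theorem \ref{thm:wave}]
The complex conjugate of the matrix $W_+\varphi(H_0)$ is $W_-\overline\varphi(H_0)$. Hence we only need to consider the case $W_-\varphi(H_0)\in\B_p$. For an integer $k\ge0$, put $X=W_-\varphi(H_0)H_0^k\in\B_p$. The intertwining property $HX=XH_0$ gives $[H_0,X]=-VX$. Since $V\in\ell^1$ and the entries of $X$ are bounded, \eqref{eq:asym} holds at both ends, and the limits $j_X(\pm\infty)$ exist by \eqref{eq:cons}. They vanish by Theorem \ref{thm:current}. Summing \eqref{eq:cons} over $\Z$ and using Proposition \ref{prop:t} $(i)$, we obtain
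\begin{align*}
0=\tr(VX)=\frac1{\pi i}\int_{\Sigma}E^k\varphi(E)(1-t(E))\,dE.
\end{align*}
As $k$ is arbitrary and $\Sigma$ is compact, $\varphi(1-t)=0$ almost everywhere on $\Sigma$. Thus $d_V$ has the nontangential limit $1$ on a set of positive measure. The Luzin--Privalov uniqueness theorem gives $d_V\equiv1$, which is $(i)$. Part $(ii)$ follows from $(i)$ and Lemma \ref{lem:triv}.
\end{proof}

\subsection{Matrices commuting with $H_0$}
For later use, we prove the symmetry under a one-sided boundedness assumption.

\begin{lemma}\label{lem:symm}
Let $Y$ be a matrix with $H_0Y=YH_0$. If $\chi Y\in\B_p$ or $(1-\chi)Y\in\B_p$, then $Y^T=Y$. Moreover, the rows $y_n=Y(n,\cdot)$ satisfy
\begin{align}\label{eq:rows}
(y_1,H_0^k\delta_0)=(y_0,H_0^k\delta_1)\quad\text{for all }k\ge0.
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:cons}, the current of $YH_0^k$ is constant. Applying Theorem \ref{thm:current} to $\chi YH_0^k$ at $+\infty$, or to $(1-\chi)YH_0^k$ at $-\infty$, we see that this constant is zero. This is \eqref{eq:rows}.

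For $l\in\{0,1\}$, let $u_l(n,E)$ be the solution of $H_0u=Eu$ which agrees with $\delta_l$ on $\{0,1\}$. It is a polynomial in $E$. The relation $H_0Y=YH_0$ means that
\begin{align}\label{eq:rec}
y_{n+1}+y_{n-1}+v(n)y_n=H_0y_n,
\end{align}
and the vectors $\delta_n$ satisfy the same recurrence. Hence $y_n=\sum_lu_l(n,H_0)y_l$ and $\delta_m=\sum_{l'}u_{l'}(m,H_0)\delta_{l'}$. It follows that
\begin{align*}
Y(n,m)=\sum_{l,l'\in\{0,1\}}\left(y_l,\,u_l(n,H_0)u_{l'}(m,H_0)\delta_{l'}\right).
\end{align*}
By \eqref{eq:rows}, this expression is symmetric in $n$ and $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comm}]
The first assertion is contained in Lemma \ref{lem:symm}. If $X,Y\in\B_p$ commute with $H_0$, then so does $XY$, and therefore $XY=(XY)^T=YX$. A convolution matrix with even symbol commutes with both the shift and the reflection. Its commutant in $\B_p$ is thus not commutative, so it is not similar to $H_0$.
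\end{proof}

\subsection{General intertwining operators}

\begin{proof}[Proof of Theorem \ref{thm:int}]
\noindent$(i)$ Under either assumption, the rows $x_n$ of $X$ belong to $\ell^2\cap\ell^{p'}$. They satisfy \eqref{eq:rec} with $v(n)$ replaced by $v(n)+V(n)$. Let $y_n$ and $z_n$ be the solutions of \eqref{eq:rec} such that $y_n=x_n$ for $n$ near $+\infty$ and $z_n=x_n$ for $n$ near $-\infty$. These vectors also belong to $\ell^2\cap\ell^{p'}$. The matrices $Y$ and $Z$ with rows $y_n$ and $z_n$ commute with $H_0$. Moreover, $\chi Y$ and $(1-\chi)Z$ belong to $\B_p$, since they differ from $\chi X$ and $(1-\chi)X$ in finitely many rows. By Lemma \ref{lem:symm}, both $Y$ and $Z$ are symmetric and satisfy \eqref{eq:rows}.

\underline{\textbf{The current of the product}}
Consider the matrix $Q=Y(1-\chi)Z$, whose entries are $Q(n,m)=(y_n,(1-\chi)z_m)$. We have $\chi Q=(\chi Y)((1-\chi)Z)\in\B_p$. By \eqref{eq:rec} and the symmetry of $Y$ and $Z$,
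\begin{align*}
[H_0,Q](n,m)=-(y_n,[H_0,\chi]z_m)=y_1(n)z_0(m)-y_0(n)z_1(m).
\end{align*}
Thus $\chi Q$ satisfies \eqref{eq:asym}. Since $j_Q(0)=\sum_{n\le0}(y_1(n)z_0(n)-y_0(n)z_1(n))$, summing \eqref{eq:cons} over $n\ge1$ gives
\begin{align*}
j_Q(+\infty)=(y_1,z_0)-(y_0,z_1).
\end{align*}
This vanishes by Theorem \ref{thm:current}. The matrix $ZH_0^k$ has all the properties of $Z$ that we have used. Therefore
\begin{align}\label{eq:yz}
(y_1,H_0^kz_0)=(y_0,H_0^kz_1)\quad\text{for all }k\ge0.
\end{align}

\underline{\textbf{Reduction to a fixed energy}}
By \eqref{eq:spec}, for almost every $E\in\Sigma$ the sequences $y^{\pm}=(y_n^{\pm}(E))_{n\in\Z}$ and $z^{\pm}=(z_n^{\pm}(E))_{n\in\Z}$ solve $H_0u=Eu$, while $x^{\pm}=(x_n^{\pm}(E))_{n\in\Z}$ solve $Hu=Eu$. In particular, $z^{\pm}=D(E)y^{\pm}$. Define a $2\times2$ matrix $\mathsf Y$ by
\begin{align*}
y^+=\mathsf Y_{11}\psi+\mathsf Y_{21}\overline\psi,\qquad y^-=\mathsf Y_{12}\psi+\mathsf Y_{22}\overline\psi,
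\end{align*}
and define $\mathsf Z$ in the same way. Then $\mathsf Z=D\mathsf Y$, where $D$ is the matrix \eqref{eq:D}.

The two sides of \eqref{eq:yz} are the moments of two compactly supported complex measures. These measures coincide, and so do their absolutely continuous parts. By \eqref{eq:spec}, this means that $w(y^+,z^-)=w(z^+,y^-)$ almost everywhere, that is,
\begin{align*}
\mathsf Y_{11}\mathsf Z_{22}-\mathsf Y_{21}\mathsf Z_{12}=\mathsf Z_{11}\mathsf Y_{22}-\mathsf Z_{21}\mathsf Y_{12}.
\end{align*}
The relations \eqref{eq:rows} for $Y$ and $Z$ give the same identity with one of the two matrices replaced by $I$. Hence
\begin{align*}
\mathsf Y_{11}=\mathsf Y_{22},\qquad\mathsf Z_{11}=\mathsf Z_{22},\qquad\mathsf Y_{21}\mathsf Z_{12}=\mathsf Y_{12}\mathsf Z_{21}.
\end{align*}
Let $\adj\mathsf Y$ be the adjugate of $\mathsf Y$. These identities show that the two diagonal entries of $\mathsf Z\adj\mathsf Y=(\det\mathsf Y)D$ are equal. By \eqref{eq:D},
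\begin{align}\label{eq:alt}
\det\mathsf Y(E)\cdot\im d_V(E+i0)=0\quad\text{for almost every }E\in\Sigma.
\end{align}

\underline{\textbf{Construction of the kernel}}
Suppose that $d_V(E+i0)$ is real on a subset of $\Sigma$ of positive measure. By Proposition \ref{prop:t} $(iii)$, it agrees there with the polynomial $\frac12\tr D(E)$. By the Luzin--Privalov theorem, $d_V$ is then equal to this polynomial. Since $d_V(z)\to1$ as $z\to\infty$, we get $d_V\equiv1$. Lemma \ref{lem:triv} gives $V=0$, contrary to the assumption.

Thus \eqref{eq:alt} implies that $\det\mathsf Y=0$ almost everywhere on $\Sigma$. Choose a measurable unit vector $(\beta_+(E),\beta_-(E))$ in the kernel of $\mathsf Y(E)$. The solution $\beta_+x^++\beta_-x^-$ of $Hu=Eu$ vanishes near $+\infty$, and hence everywhere. For each $h\in L^2(\Sigma)$, there is $f\in\Ran P_{\ac}$ with $f^+=h\beta_-$ and $f^-=h\beta_+$. By \eqref{eq:spec},
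\begin{align*}
(Xf)(n)=(x_n,f)=\frac1{2\pi}\int_{\Sigma}h\left(\beta_+x_n^++\beta_-x_n^-\right)dE=0
\end{align*}
for all $n$. These vectors $f$ form an infinite-dimensional space.

\noindent$(ii)$ If $p>2$, then $X$ is not injective on $\ell^2\subset\ell^p$ by $(i)$, which contradicts $X'X=I$. If $p<2$, we apply the same argument to the pair $(X')^T,X^T\in\B_{p'}$.
\end{proof}

\end{document}
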